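\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Improvement}{Improvement Principle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\title{Selective Disclosure across Generations:\\ Sharp Cutoffs, Mixed Strategies, and\\ the Most Informative Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anti\'c and Pei (2026) study a chain of agents who pass verifiable signals to their successors. They prove that when communication is reliable enough, only the most favorable signal is disclosed, provided that the equilibrium is strict and satisfies one of two refinements. I find the exact reliability cutoff for each signal and determine what survives without these hypotheses. Without strictness, less favorable signals can be disclosed. Above the cutoff for the second-best signal, however, they have no effect on beliefs in any pure or mixed equilibrium that satisfies either refinement. Without any refinement, and at every level of reliability, the equilibrium in which agents disclose exactly the signals whose cutoffs have not been passed Blackwell-dominates all other equilibria. This yields a sharp bound on what any generation can learn from the past.
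\end{abstract}

\section{Introduction}

Much of what people know about the rewards to effort reaches them through parents, teachers and senior colleagues. These intermediaries have a stake in what their listeners do, and they can omit facts even when they cannot invent them. It is natural to ask which facts survive a long chain of such omissions, and how much the survivors reveal.

\citet{AP}, henceforth AP, study this question in an overlapping generations model with a binary state. Each agent adds a private signal to the evidence he inherits and forwards the subset that makes his successor most optimistic. The message arrives with probability $\delta$. AP's main theorem says that for $\delta$ close to one, only the signal with the highest likelihood ratio is disclosed. It applies to equilibria that are \emph{strict} and that have either \emph{monotone beliefs} or \emph{threshold strategies}. AP leave open whether strictness can be dropped, even among pure strategies. For general $\delta$, they characterize the equilibria with a constant disclosure threshold, finding a cutoff $\delta_j$ above which the $j$th best signal $s_j$ is concealed.

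This paper shows that those cutoffs govern the whole game. Theorem \ref{T1} replaces the two refinements with a common consequence: an agent never shows a signal while hiding a better one. In strict equilibria with this property, $s_j$ can be disclosed if and only if $\delta<\delta_j$. In all equilibria with this property, including mixed ones, beliefs depend only on the number of copies of $s_1$ once $\delta\geq\delta_2$. In mixed threshold equilibria, each $s_j$ is irrelevant to beliefs once $\delta>\delta_j$.

The change from ``concealed'' to ``irrelevant'' cannot be avoided. Proposition \ref{P1} shows that AP's theorem, read literally, is false without strictness, under both refinements and even in pure strategies. Proposition \ref{P2} shows that the conclusion for mixed threshold equilibria does not extend to mixed monotone equilibria when $\delta<\delta_2$.

Theorem \ref{T2} drops the refinements as well. For every $\delta$, the equilibrium in which agents disclose exactly those $s_j$ with $\delta\leq\delta_j$ is Blackwell more informative than every other equilibrium, pure or mixed. Any equally informative equilibrium produces the same beliefs after every sequence of signals. Hence, for $\delta\geq\delta_2$, no equilibrium conveys more than the number of realizations of $s_1$, whatever the off-path beliefs.

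The reason is that an agent can always forward what he received, so beliefs never fall while communication lasts. A high belief is therefore held in part by agents whose predecessors saw discouraging signals and discarded them. Holding a high belief is good news only to the extent that reaching it is better news than moving on from it. The cutoff $\delta_j$ is the point at which $s_j$ stops passing this test. Below I compare inflows and outflows for sets of histories, which accommodates the ties that strictness was meant to exclude.

The model, the two refinements, the cutoffs and the constant-threshold equilibria are due to AP. The proof of the first part of Theorem \ref{T1} adapts their idea of examining a minimal history that contains the worst disclosed signal. A later revision \citep{APrev} lets each agent receive a private signal only with some probability, and I allow for this throughout.\footnote{I have seen only the abstract of that revision. References to AP's numbered results are to the February 2026 arXiv version.} AP's refinements have antecedents in \citet{GKS}.

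The paper also relates to one-shot disclosure with an uncertain endowment of evidence, beginning with \citet{Dye}. \citet{HKP} show that truth-leaning equilibria are optimal for the receiver; see also \citet{Jiang}, \citet{Rappoport} and \citet{GT}. The closest one-shot counterpart of Theorem \ref{T2} is in \citet{Gao}, who shows, for a sender with a continuum of data, that the observations with the highest likelihood ratios suffice for receiver-optimal communication. Section \ref{S53} explains why the one-shot arguments do not carry over. Comparing steady-state flows across states of the world is a standard device in the study of finite memory \citep{HC,Wilson}.

\section{Baseline Model}\label{S2}

One agent acts in each period $t\in\mathbb Z$. The state $\theta\in\{\ul\theta,\ol\theta\}$ is fixed, and $\ol\theta$ has prior probability $\pi_0\in(0,1)$. Overlines and underlines refer to the high and low state. With probability $\alpha\in(0,1]$, an agent receives one of the signals $s_1,\dots,s_l$, where $l\geq2$. Given that he does, it is $s_i$ with probability $f_{\theta,i}>0$. Draws are independent across agents conditional on $\theta$. The likelihood ratios $L_i\equiv\ol f_i/\ul f_i$ satisfy $L_1>\dots>L_l$, so $L_1>1>L_l$. AP's original model has $\alpha=1$.

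Let $i=0$ stand for receiving no signal, and write
\[
p_{\theta,0}\equiv1-\alpha,\qquad L_0\equiv1,\qquad p_{\theta,i}\equiv\alpha f_{\theta,i}\ \ (i\geq1),\qquad P_{\theta,j}\equiv p_{\theta,1}+\dots+p_{\theta,j}.
\]

A \emph{history} $h\in H\equiv\mathbb N^l$ lists how many copies of each signal an agent inherits. Its \emph{length} is $|h|\equiv\sum_ih_i$, and $h[j]$ denotes $h$ with all entries after the $j$th set to zero. Let $\one_i$ be the $i$th unit vector, with $\one_0\equiv\zero$. An agent with history $h$ and draw $i$ takes an action and discloses some $h'\leq h+\one_i$. His successor's history is $h'$ with probability $\delta\in(0,1)$. Otherwise communication fails and it is $\zero$. Agents observe only their own history and draw.

Agent $t$ earns $u(\theta,a^t)+v(\theta,a^{t+1})$. The function $v$ is strictly increasing in $a^{t+1}$, and the action that maximizes the expectation of $u$ is unique and strictly increasing in the probability of $\ol\theta$. Each agent therefore chooses his disclosure to maximize his successor's belief.

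A \emph{strategy} $\sigma(h'\mid h,i)$ gives the probability of disclosing $h'$. It induces a unique steady state $\mu_\theta\in\Delta(H)$, which solves
\begin{equation}\label{ss}
\mu_\theta(h')=(1-\delta)\,\ind\{h'=\zero\}+\delta\sum_{h,i}\mu_\theta(h)\,p_{\theta,i}\,\sigma(h'\mid h,i).
\end{equation}
Iterating (\ref{ss}) shows that $\mu_\theta$ is the law of the history reached from $\zero$ after $k$ successful transmissions, where $k$ has probability $(1-\delta)\delta^k$. Thus $\ol\mu$ and $\ul\mu$ have a common support $H_\sigma$, whose elements are \emph{on path}. A \emph{transition} is a triple $(h,i,h')$ with $h\in H_\sigma$, $p_{\theta,i}>0$ and $\sigma(h'\mid h,i)>0$. Every on-path history is reached from $\zero$ by finitely many transitions. Signal $s_j$ is \emph{disclosed} if $h_j\geq1$ for some $h\in H_\sigma$.

I record the belief at $h$ as the ratio $\lambda(h)\in[0,\infty]$ of posterior odds to prior odds, before the agent's own draw. An \emph{equilibrium} is a pair $(\sigma,\lambda)$ such that $\lambda(h)=\ol\mu(h)/\ul\mu(h)$ on path and, for all $(h,i)$, the strategy puts weight only on maximizers of $\lambda$ over $\{h':h'\leq h+\one_i\}$. It is \emph{strict} if that maximizer is always unique. Equilibria may be mixed unless stated otherwise.

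Let $V(h)\equiv\max_{g\leq h}\lambda(g)$. An agent can forward his history unchanged, and an agent who discloses $h$ could have disclosed any $g\leq h$. This gives the following observation of AP, named after \citet{BF}.

\begin{Improvement}
In every equilibrium, $\lambda(h')\geq\lambda(h)$ for each transition $(h,i,h')$, and $\lambda(h)=V(h)$ for each on-path $h$. In a strict equilibrium, $\lambda(g)<\lambda(h)$ whenever $h$ is on path, $g\leq h$ and $g\neq h$.
\end{Improvement}

\section{Main Results}\label{S3}

I begin with the refinements. Say that $h$ \emph{dominates} $g$ if $h\neq g$, $|h|=|g|$ and $|h[j]|\geq|g[j]|$ for all $j$. An equilibrium is \emph{monotone} if $\lambda(h)>\lambda(g)$ whenever $h$ dominates $g$. It is a \emph{threshold equilibrium} if every disclosure made at $(h,i)$ has the form $(h+\one_i)[J]$ for some $J\in\{0,\dots,l\}$. The threshold $J$ may depend on $(h,i)$ and may be random. The following condition is implied by both.

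\medskip
\noindent\textbf{Top-Down Equilibrium.} \emph{An equilibrium is top-down if, for every transition $(h,i,h')$ and every $j$ with $h'_j\geq1$, we have $h'[j-1]=(h+\one_i)[j-1]$.}
\medskip

Threshold equilibria are clearly top-down. In a monotone equilibrium, an agent who showed $s_j$ and hid a better signal would gain by swapping them, so these are top-down too.

Next, define
\[
\rho_j(\delta)\equiv\frac{1-\delta+\delta\ol P_j}{1-\delta+\delta\ul P_j},\qquad
\delta_1\equiv1,\qquad
\delta_j\equiv\frac{(L_j-1)^+}{(L_j-1)^++\sum_{i=1}^{j-1}\ul p_i(L_i-L_j)}\quad(j\geq2).
\]
The ratio $\rho_j$ is the likelihood ratio of the event that either communication fails or one of $s_1,\dots,s_j$ is drawn. For $\alpha=1$ and $L_j>1$, $\delta_j$ is the cutoff in AP's Theorem 2. The cutoffs are weakly decreasing in $j$, and $\delta_l=0$. Throughout, let
\[
n\equiv\max\{j:\delta\leq\delta_j\},\qquad\rho\equiv\rho_n(\delta).
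\]

\begin{Lemma}\label{L1}
\begin{enumerate}
\item For $j\geq2$, the numbers $L_j-\rho_j$, $L_j-\rho_{j-1}$ and $\delta_j-\delta$ have the same sign. If $L_j\geq1$, then $\rho_j(\delta_j)=L_j$.
\item We have $1<\rho<L_1$. Moreover $L_i\geq\rho$ if $1\leq i\leq n$, and $L_i<\rho$ otherwise.
\item For all $q_0,\dots,q_l\in[0,1]$, \ $1-\delta+\delta\sum_i\ol p_iq_i\leq\rho\,\big(1-\delta+\delta\sum_i\ul p_iq_i\big)$.
\end{enumerate}
\end{Lemma}

The proof is in Appendix \ref{A1}.

Suppose that agents always use the threshold $j$. As in AP's equations (3.2)--(3.5), the solution of (\ref{ss}) is supported on $\{h:h=h[j]\}$, where
\begin{equation}\label{const}
\mu_\theta(h)=\frac{(1-\delta)\,|h|!}{(1-\delta+\delta P_{\theta,j})^{|h|+1}}\prod_{i=1}^j\frac{(\delta p_{\theta,i})^{h_i}}{h_i!},
\qquad
\lambda(h)=\frac1{\rho_j}\prod_{i=1}^j\Big(\frac{L_i}{\rho_j}\Big)^{h_i}.
\end{equation}
Extend $\lambda$ to all of $H$ by multiplying the last expression by $\prod_{i>j}i^{-h_i}$. If $\delta\leq\delta_j$, the factor attached to $s_i$ is strictly decreasing in $i$, and it is at least one exactly when $i\leq j$. The result is an equilibrium that satisfies both refinements, and it is strict if $\delta<\delta_j$. I call the equilibrium with $j=n$ the \emph{benchmark}.

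\begin{Theorem}\label{T1}
Fix any $(u,v,f,\pi_0,\alpha)$ and any $\delta\in(0,1)$.
\begin{enumerate}
\item For $j\geq2$, signal $s_j$ is disclosed in some strict top-down equilibrium if and only if $\delta<\delta_j$. The same holds with ``monotone'' or ``threshold'' in place of ``top-down.''
\item If $\delta\geq\delta_2$, then in every top-down equilibrium, pure or mixed, the on-path belief is a strictly increasing function of $h_1$ alone.
\item In every threshold equilibrium, pure or mixed, $\lambda(h)=V(h[n])$ on path. In particular, the belief does not depend on $h_j$ for any $j$ with $\delta>\delta_j$.
\end{enumerate}
\end{Theorem}

Statement 1 contains AP's Theorem 1 and identifies its optimal constant as $\delta_2$. Statements 2 and 3 remove strictness. None of the cutoffs can be lowered, since for $\delta<\delta_j$ the belief in (\ref{const}) is strictly increasing in $h_j$. The theorem also extends AP's description of outcomes at high $\delta$ to mixed strategies.

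\begin{Corollary}\label{C1}
Let $\delta>\delta_2$. Every threshold equilibrium either leaves the on-path belief at the prior or produces the benchmark belief after every sequence of draws. No monotone equilibrium discloses any of $s_3,\dots,s_l$.
\end{Corollary}

Theorem \ref{T1} and Corollary \ref{C1} are proved in Section \ref{S4}.

Without a refinement, any signal with $L_j>1$ can be the only one disclosed, at any $\delta$ (AP's Proposition 1). So no restriction on \emph{which} of these signals are disclosed holds across all equilibria. The next result shows that selectivity still limits the information conveyed. View the history as an experiment $(\ul\mu,\ol\mu)$ about $\theta$, and let $m_i\equiv\max\{1,L_i/\rho\}$ for $i=0,\dots,l$.

\begin{Theorem}\label{T2}
Fix any $(u,v,f,\pi_0,\alpha)$ and any $\delta\in(0,1)$. The history in every equilibrium, pure or mixed, is a garbling of the history in the benchmark. The two are Blackwell equivalent if and only if
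\begin{equation}\label{eq}
\lambda(\zero)=1/\rho\quad\text{and}\quad\lambda(h')=m_i\,\lambda(h)\ \text{ for every transition }(h,i,h'),
\end{equation}
that is, if and only if the equilibrium produces the benchmark belief after every sequence of draws.
\end{Theorem}

An agent's own draw is conditionally independent of his history, so the benchmark maximizes the expectation of $u(\theta,a^t)$ over all equilibria, for every $u$.

The proof hands the chain over to benchmark behavior one period at a time and shows that doing so never hurts a decision maker. It uses the following form of Blackwell's theorem for two states \citep{Blackwell}. Let $G(x)\equiv\sum_h(\ol\mu(h)-x\ul\mu(h))^+$, and define $G^*$ likewise for a second experiment. The first experiment is a garbling of the second if and only if $G(x)\leq G^*(x)$ for all $x>0$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $G$ belong to the given equilibrium and $G^*$ to the benchmark. Let $Y$ be the product of the $m_i$ over all draws since the last communication failure. By (\ref{const}), the benchmark belief is $Y/\rho$, so $\ol{\Pr}(Y=y)=(y/\rho)\,\ul{\Pr}(Y=y)$. Fix $x>0$. For $c,z>0$, define
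\begin{equation}\label{W}
W(c,z)\equiv z\,\ol{\Pr}(cY>x)-x\,\ul{\Pr}(cY>x)=\ul{\mathbb E}\Big[\Big(\frac{zY}{\rho}-x\Big)\ind\{cY>x\}\Big].
\end{equation}
In state $\theta$, $Y$ equals $1$ with probability $1-\delta$, and it equals $m_i$ times a copy of $Y$ with probability $\delta p_{\theta,i}$. Substituting this into the first expression in (\ref{W}) gives
\begin{equation}\label{rec}
W(c,c)=(1-\delta)(c-x)^++\delta\sum_i\ul p_i\,W(cm_i,cL_i).
\end{equation}

Now consider the second expression in (\ref{W}). For each value of $Y$, the integrand is maximized over $c$ at $c=z/\rho$, and it is weakly decreasing in $c$ on $[z/\rho,\infty)$. Since $cm_i=\max\{c,\,cL_i/\rho\}$, it follows that
\begin{equation}\label{ineq}
W(c,1)\leq W(1/\rho,1)=G^*(x),\qquad W(c',cL_i)\leq W(cm_i,cL_i)\ \text{ whenever }c'\geq c.
\end{equation}
Both inequalities hold for each value of $Y$, and $Y=1$ has positive probability. Evaluating at $Y=1$ shows that the first is strict if $x$ lies strictly between $c$ and $1/\rho$. Likewise, the second is strict if $x$ lies strictly between $c'$ and $cm_i$.

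Define the absolutely convergent sum
\[
\Phi\equiv\sum_{h\in H_\sigma}\ul\mu(h)\,W(\lambda(h),\lambda(h))
=\sum_{h\in H_\sigma}\Big[\ol\mu(h)\,\ol{\Pr}(\lambda(h)Y>x)-x\,\ul\mu(h)\,\ul{\Pr}(\lambda(h)Y>x)\Big].
\]
Substitute (\ref{ss}) for $\ol\mu$ and $\ul\mu$ on the right, and use $\ol\mu(h)\ol p_i=\ul\mu(h)\ul p_i\,\lambda(h)L_i$. Then
\begin{align*}
\Phi&=(1-\delta)W(\lambda(\zero),1)+\delta\sum_{h,i,h'}\ul\mu(h)\,\ul p_i\,\sigma(h'\mid h,i)\,W(\lambda(h'),\lambda(h)L_i)\\
&\leq(1-\delta)G^*(x)+\delta\sum_{h,i}\ul\mu(h)\,\ul p_i\,W(\lambda(h)m_i,\lambda(h)L_i)\\
&=(1-\delta)G^*(x)+\Phi-(1-\delta)G(x).
\end{align*}
The inequality uses (\ref{ineq}) and the improvement principle, and the last line uses (\ref{rec}). Hence $G(x)\leq G^*(x)$.

If (\ref{eq}) holds, the inequality is an equality for every $x$. If (\ref{eq}) fails at $\zero$ or at some transition, then for suitable $x$ the corresponding term is strict, and that term has positive weight.
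\end{proof}

Theorem \ref{T2} corrects a remark at the end of AP's Section 3. They suggest that if $s_1$ is rare, and $\delta$ is so high that their refinements allow only $s_1$, then receivers prefer the equilibrium in which only $s_2$ is disclosed. By Theorem \ref{T1}, that range is $\delta\geq\delta_2$. There, disclosing all copies of $s_1$ is at least as informative as any equilibrium, however rare $s_1$ may be.

The theorem also bounds learning uniformly in the communication friction.

\begin{Corollary}\label{C2}
Let $\xi$ be a standard exponential random variable independent of $\theta$. For every $\alpha$, every $\delta$ and every equilibrium, the history is a garbling of $f_{\theta,1}\,\xi$. In particular,
\[
\|\ol\mu-\ul\mu\|_{\mathrm{TV}}\leq\Big(1-\frac1{L_1}\Big)L_1^{-1/(L_1-1)}.
\]
The benchmark attains this bound in the limit as $\delta\to1$.
\end{Corollary}

The proof is in Appendix \ref{A2}. For example, if $L_1=2$ and $\pi_0=1/2$, no equilibrium lets an agent guess the state from his history with probability above $5/8$. This is so even though the expected number of draws since the last failure grows without bound as $\delta\to1$.

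\section{Proof of Theorem \ref{T1}}\label{S4}

I start with an accounting identity. Fix an equilibrium and a nonempty set $U\subseteq H_\sigma$. An \emph{entry} into $U$ is a transition $(g,i,h)$ with $g\notin U$ and $h\in U$, and its \emph{ratio} is $\lambda(g)L_i$. If $\zero\in U$, communication failure counts as one further entry, with ratio $1$. For $h\in U$, let
\[
e_\theta(h)\equiv1-\delta+\delta\sum_ip_{\theta,i}\,\sigma(H\setminus U\mid h,i),\qquad r(h)\equiv\ol e(h)/\ul e(h).
\]
Lemma \ref{L1} gives $r(h)\leq\rho$. If the transitions from $h$ that leave $U$ are exactly those on $s_1,\dots,s_j$, then $r(h)=\rho_j$.

\begin{Lemma}\label{L2}
Some weighted average of the entry ratios equals some weighted average of the numbers $\lambda(h)r(h)$, $h\in U$. All weights in both averages are strictly positive.
\end{Lemma}

\begin{proof}
Summing (\ref{ss}) over $U$ and rearranging gives
\[
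\sum_{h\in U}\mu_\theta(h)e_\theta(h)=(1-\delta)\ind\{\zero\in U\}+\delta\sum_{g\notin U,\,i,\,h\in U}\mu_\theta(g)\,p_{\theta,i}\,\sigma(h\mid g,i).
\]
Divide the equation for $\ol\theta$ by the one for $\ul\theta$. The weights are proportional to the terms of the equation for $\ul\theta$.
\end{proof}

The second lemma describes how the worst disclosed signal first appears.

\begin{Lemma}\label{L3}
In a top-down equilibrium, let $s_j$ be the disclosed signal with the largest index, and suppose $j\geq2$. Let $b$ be a shortest vector in $\{h[j-1]:h\in H_\sigma,\ h_j\geq1\}$, and let $U\equiv\{h\in H_\sigma:h[j-1]=b,\ h_j\geq1\}$. Then:
\begin{enumerate}
\item No transition on $s_1,\dots,s_{j-1}$ ends in $U$.
\item The history $b$ is on path, and $(b,j,b+\one_j)$ is the only entry into $U$.
\item A transition from $U$ on any other draw ends either in $U$ or at some $h'\leq b$.
\end{enumerate}
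\end{Lemma}

\begin{proof}
Let $(g,i,h)$ be a transition with $h\in U$. The top-down property gives $(g+\one_i)[j-1]=b$. If $1\leq i<j$, then $g_j\geq h_j\geq1$ and $g[j-1]=b-\one_i$, which contradicts the choice of $b$. This proves the first claim and shows that $g[j-1]=b$.

If also $g\notin U$, then $g_j=0$. No signal with index above $j$ is disclosed, so $g=b$, $i=j$ and $h=b+\one_j$. Some entry exists because $\zero\notin U$. This proves the second claim.

Finally, consider a transition from $U$ to $h'$ on a draw $i=0$ or $i\geq j$. If $h'_j\geq1$, the top-down property gives $h'\in U$. Otherwise $h'\leq b$.
\end{proof}

\paragraph{Strict Equilibria.} For $\delta<\delta_j$, the equilibrium (\ref{const}) is strict, satisfies both refinements and discloses $s_j$. For the converse it suffices to consider the largest disclosed index $j\geq2$, because the cutoffs are weakly decreasing. Take $b$ and $U$ from Lemma \ref{L3}. By strictness, $\lambda(h)>\lambda(h')$ for all $h\in U$ and $h'\leq b$, so no transition leads from $U$ to such an $h'$. The transitions that leave $U$ are thus exactly those on $s_1,\dots,s_{j-1}$, and $r=\rho_{j-1}$ on $U$. Lemma \ref{L2} now gives $\lambda(b)L_j>\lambda(b)\rho_{j-1}$. By Lemma \ref{L1}, $\delta<\delta_j$.

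\paragraph{Mixed Top-Down Equilibria.} Let $\delta\geq\delta_2$. Lemma \ref{L1} gives $L_1>\rho=\rho_1\geq L_i$ for all $i\neq1$. Write $X_k\equiv\{h\in H_\sigma:h_1=k\}$ and $w_k\equiv V(k\one_1)$. Every on-path $h$ with $h_1\geq k$ has $\lambda(h)=V(h)\geq w_k$. I repeatedly use the following consequence of the top-down property: an agent who discloses $k$ copies of $s_1$ while holding more than $k$ discloses exactly $k\one_1$.

\emph{Step 1: $h_1$ never falls along a transition.} Let $Z\equiv\{h\in H_\sigma:h_1>k,\ \lambda(h)=w_k\}$, and suppose that $Z$ is nonempty. An entry $(g,i,h)$ into $Z$ has $g_1\geq k$, so $w_k\leq\lambda(g)\leq\lambda(h)=w_k$. Since $g\notin Z$, we must have $g_1=k$, and hence $i=1$. Thus every entry ratio equals $w_kL_1$, whereas $\lambda(h)r(h)\leq w_k\rho<w_kL_1$ on $Z$. This contradicts Lemma \ref{L2}.

It follows that $\lambda(h)>w_k$ whenever $h$ is on path and $h_1>k$. A transition from such an $h$ into $X_k$ would end at $k\one_1$, where the belief is at most $w_k$. The improvement principle rules this out.

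\emph{Step 2: $\lambda$ is constant on each nonempty $X_k$.} I argue by induction on $k$. If $k\geq1$, then $X_{k-1}$ is nonempty, because $h_1$ rises by at most one per transition. Let $\lambda_{k-1}$ be the belief on it. By Step 1, all entries into $X_k$ have the same ratio $\tau$, where $\tau=1$ if $k=0$ and $\tau=\lambda_{k-1}L_1$ otherwise. Let
\[
y\equiv\max\{w_k,\ \tau/\rho\},\qquad U\equiv\{h\in X_k:\lambda(h)>y\},
\]
and suppose that $U$ is nonempty.

A transition from $X_k$ on $s_1$ ends either in $X_{k+1}$ or at $k\one_1$, so it does not end in $U$. A transition from $U$ on any other draw stays in $X_k$ by Step 1, and it stays in $U$ by the improvement principle. Hence $r=\rho_1=\rho$ on $U$, and $\lambda(h)r(h)>y\rho$ there. On the other hand, an entry into $U$ is either an entry into $X_k$, with ratio $\tau\leq y\rho$, or a transition from some $g\in X_k\setminus U$ on a draw $i\neq1$, with ratio $\lambda(g)L_i\leq y\rho$. This contradicts Lemma \ref{L2}.

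Therefore $w_k\leq\lambda\leq y$ on $X_k$. If $y=w_k$, then $\lambda=y$ on $X_k$. If $y=\tau/\rho$, apply Lemma \ref{L2} to $X_k$. The numbers $\lambda(h)r(h)$ are at most $\tau$ and average to $\tau$, so again $\lambda=y$ on $X_k$. This completes the induction. Finally, for $k\geq1$ we have $\lambda_k=y\geq\lambda_{k-1}L_1/\rho>\lambda_{k-1}$.

\paragraph{Mixed Threshold Equilibria.} Suppose that some on-path $h$ has $\lambda(h)>V(h[n])$. Let $j$ be the smallest index with $V(h[j])=\lambda(h)$, and put $b\equiv h[j-1]$. Then $j>n$, $h_j\geq1$ and $V(b)<\lambda(h)$. For integers $c\geq h_j$, let
\[
U_c\equiv\{g\in H_\sigma:g[j-1]=b,\ g_j=c\},\qquad q_\theta\equiv\frac{\delta p_{\theta,j}}{1-\delta+\delta P_{\theta,j}}.
\]
Every $g\in U_c$ has $\lambda(g)\geq V(h[j])=\lambda(h)$. I show that this is impossible for large $c$.

Consider an agent at $g\in U_c$ whose draw is $i=0$ or $i\geq j$. A threshold below $j$ would induce a belief of at most $V(b)<\lambda(g)$, so his threshold is at least $j$. He therefore moves to $U_{c+1}$ if $i=j$ and stays in $U_c$ otherwise. By (\ref{ss}),
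\[
\ul\mu(U_{c+1})\geq\delta\ul p_j\,\ul\mu(U_c)+\delta(1-\ul P_j)\,\ul\mu(U_{c+1}).
\]
Hence $\ul\mu(U_c)\geq\ul\mu(h)\,\ul q^{\,c-h_j}$.

For the high state, let $M(k,c)\equiv\ol\mu\{g:|g[j-1]|=k,\ g_j=c\}$ and $M(-1,c)\equiv0$. An agent who discloses a copy of $s_j$ discloses all his copies of $s_1,\dots,s_j$. So for $c\geq1$,
\[
M(k,c)\leq\delta\ol P_{j-1}M(k-1,c)+\delta\ol p_jM(k,c-1)+\delta(1-\ol P_j)M(k,c),
\]
which implies $M(k,c)\leq M(k-1,c)+\ol q\,M(k,c-1)$. Since $M(k,0)\leq1$, induction gives $M(k,c)\leq\binom{k+c}{k}\ol q^{\,c}$. Combining the two bounds,
\[
0<\lambda(h)\leq\frac{\ol\mu(U_c)}{\ul\mu(U_c)}\leq\frac{\ul q^{\,h_j}}{\ul\mu(h)}\binom{|b|+c}{|b|}\Big(\frac{L_j}{\rho_j}\Big)^c.
\]
Because $j>n$, Lemma \ref{L1} gives $L_j<\rho_j$. The right side then tends to zero as $c\to\infty$, a contradiction. \qed

\paragraph{Proof of Corollary \ref{C1}.} Consider a threshold equilibrium. If $s_1$ is never disclosed, the on-path belief is constant and hence equals the prior. Otherwise, statements 2 and 3 give $V(\one_1)=\lambda_1>\lambda_0$, so an agent in $X_0$ who draws $s_1$ discloses it. An agent with $h_1\geq1$ uses a threshold of at least one, by Step 1. Thus $h_1$ counts the draws of $s_1$ since the last failure. As $\lambda$ is a function of $h_1$, it equals the likelihood ratio of that count, which is the benchmark belief.

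Now consider a monotone equilibrium whose largest disclosed index is $j\geq3$. With $b$ as in Lemma \ref{L3}, we have $\lambda(b+\one_2)>\lambda(b+\one_j)\geq\lambda(b)$. An agent at $b$ who draws $s_2$ then raises the belief without raising $h_1$, contrary to statement 2. \qed

\section{Discussion}

The strongest conceivable extension of AP's theorem would say that $s_j$ is concealed whenever $\delta>\delta_j$, in every monotone or threshold equilibrium. Section \ref{S51} shows that this is false. Section \ref{S52} shows that, for monotone equilibria and $j=3$, it remains false with ``irrelevant to beliefs'' in place of ``concealed.'' Section \ref{S53} compares Theorem \ref{T2} with one-shot results.

\subsection{Signals that are disclosed but ignored}\label{S51}

An indifferent agent may pass on a signal that leaves beliefs unchanged. Later agents can sustain the indifference by discarding that signal at a suitable rate.

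\begin{Proposition}\label{P1}
Fix $j\geq2$.
\begin{enumerate}
\item For every $\delta$, signal $s_j$ is disclosed in some top-down equilibrium if and only if $L_j\geq1$. In that case it is disclosed in a threshold equilibrium, which is also monotone if $j=2$ and also pure if $L_j=1$.
\item If none of $L_1,\dots,L_l$ equals one, then for all but finitely many $\delta$, a pure threshold equilibrium discloses $s_j$ only if $\delta<\delta_j$.
\end{enumerate}
\end{Proposition}

The proof is in Appendix \ref{A3}. The proposition answers the question raised in AP's conclusion. Their Theorem 1 does not extend to pure-strategy equilibria in general: when $L_2=1$, it fails under both refinements at every $\delta$. It extends to pure threshold equilibria exactly when no signal has likelihood ratio one. It extends to mixed equilibria, under either refinement, exactly when $L_2<1$. Its implication for beliefs and actions extends in all cases, by Theorem \ref{T1}.

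\subsection{Monotone equilibria at intermediate success rates}\label{S52}

When $\delta<\delta_2$, a history can be reached by several routes that carry different news. A signal that is ignored early on can then become evidence about which route was taken.

\begin{Proposition}\label{P2}
Suppose that $L_3>1$ and $L_1>L_2^2L_3$. For every $\delta>\delta_3$ sufficiently close to $\delta_3$, there is a monotone equilibrium with on-path histories $h$ and $h+\one_3$ such that $\lambda(h+\one_3)>\lambda(h)$.
\end{Proposition}

The proof is in Appendix \ref{A4}. Statement 3 of Theorem \ref{T1} thus separates the two refinements. By Theorem \ref{T2}, this equilibrium is strictly less informative than the benchmark, in which $s_3$ is concealed.

\subsection{Comparison with one-shot games}\label{S53}

In a one-shot evidence game, the sender holds all the realized signals at once. The belief he induces is then an increasing function of his evidence, and this is the constraint under which \citet{HKP} establish receiver optimality. Here the belief need not even be a function of the set of realized signals, since one agent may discard a signal that a later agent would have used. In the equilibrium of Proposition \ref{P2}, the sequences $s_1s_2s_3s_1$ and $s_3s_1s_2s_1$ can produce different beliefs.

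The proof of Theorem \ref{T2} uses only Bayes' rule and the fact that beliefs do not fall along transitions. The benchmark is therefore an upper bound in any variant that keeps the same arrival of signals and failures and lets agents forward what they receive. One example is AP's extension with a cap on the length of messages.

\section{Conclusion}

AP's cutoffs describe more than the constant-threshold equilibria from which they were derived. They determine which signals can be disclosed in strict top-down equilibria and which can affect beliefs in mixed threshold equilibria. They also identify the most informative equilibrium of the unrefined game. Since that equilibrium comes to rely on $s_1$ alone, more reliable communication raises the attainable information only to a finite limit, which depends on the signal structure only through $L_1$.

Some questions remain. First, when $L_2>1$ and $\delta>\delta_2$, I have not determined for which parameters a \emph{pure} monotone equilibrium can disclose $s_2$, although such a disclosure cannot affect beliefs. Second, for $j\geq3$ I have not found the exact range of $\delta$ in which $s_j$ can affect beliefs in a mixed monotone equilibrium. It lies below $\delta_2$ and can extend above $\delta_j$. Third, the arguments use a binary state and agents who care only about their immediate successors, as in AP.

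\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{L1}}\label{A1}

For both $k=j-1$ and $k=j$,
\[
(1-\delta+\delta\ul P_k)(L_j-\rho_k)=(1-\delta)(L_j-1)-\delta\sum_{i=1}^{j-1}\ul p_i(L_i-L_j).
\]
The right side has the sign of $\delta_j-\delta$, and it vanishes at $\delta_j$ when $L_j\geq1$. This proves the first claim.

The ratio $\rho$ is an average of $1,L_1,\dots,L_n$ with positive weights. We have $L_n>1$ because $\delta_n>0$, so $1<\rho<L_1$. The first claim gives $L_n\geq\rho$ when $n\geq2$, and it gives $L_{n+1}<\rho$. This proves the second claim.

In the third claim, the left side minus the right side is $(1-\delta)(1-\rho)+\delta\sum_i\ul p_iq_i(L_i-\rho)$. This is maximized at $q_i=\ind\{1\leq i\leq n\}$, where it is zero. \qed

\subsection{Proof of Corollary \ref{C2}}\label{A2}

By Theorem \ref{T2}, it suffices to consider the benchmark. I first show that it becomes more informative as $\delta$ rises, following the idea of AP's Proposition 2.

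Let $\kappa\equiv\delta/(1-\delta)$. Suppose that, given $\xi$, the counts $h_1,\dots,h_j$ are independent Poisson variables with means $\kappa p_{\theta,i}\xi$. Integrating over $\xi$ gives exactly the distribution in (\ref{const}). Keeping each signal independently with probability $\kappa'/\kappa$ replaces $\kappa$ with any smaller $\kappa'$. So the experiment with constant threshold $j$ becomes more informative as $\delta$ rises. At $\delta=\delta_j$ we have $L_j=\rho_j$, so $h[j-1]$ is a sufficient statistic by (\ref{const}), and the thresholds $j$ and $j-1$ give equivalent experiments. Hence the benchmark becomes more informative in $\delta$ on all of $(0,1)$.

For $\delta>\delta_2$, the benchmark history is a Poisson variable with mean $\kappa\alpha f_{\theta,1}\xi$, which is a garbling of $f_{\theta,1}\xi$. After rescaling, the latter is exponential with mean $1$ in the low state and $L_1$ in the high state. The two densities cross at $z^*=L_1\log L_1/(L_1-1)$. Their total variation distance is $e^{-z^*/L_1}-e^{-z^*}$, which is the stated bound. As $\delta\to1$, the variable $h_1/(\kappa\ul p_1)$ converges in distribution to these exponentials, so the event $\{h_1>\kappa\ul p_1z^*\}$ attains the bound in the limit. \qed

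\subsection{Proof of Proposition \ref{P1}}\label{A3}

\paragraph{Off-path beliefs.} This construction and the next use a common choice of off-path beliefs. Let $K\leq\infty$ be the supremum of $h_1$ on path. Suppose that each nonempty $X_k$ is finite, that $k\one_1$ belongs to it and has the lowest belief in it, and that all beliefs in $X_{k-1}$ are below $\lambda(k\one_1)$. Give the off-path histories with $\min\{h_1,K\}=k$ values in the open interval between $\max_{X_{k-1}}\lambda$ (or $0$, if $k=0$) and $\lambda(k\one_1)$. Make these values strictly increasing in the lexicographic order, which is possible because $H$ is countable.

No off-path message is then optimal, since each is worse than a message $k\one_1$ that it contains. Dominance implies lexicographic superiority, so the beliefs are monotone provided that:
\begin{quote}
$(*)$ \ if $h$ dominates an on-path $g$ and $\min\{h_1,K\}=g_1$, then $h$ is on path and $\lambda(h)>\lambda(g)$.
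\end{quote}

\paragraph{Statement 1, necessity.} It suffices to consider the largest disclosed index $j$. Suppose $L_j<1$, and take $b$ and $U$ from Lemma \ref{L3}. Transitions stay in $U$ only on draws $i=0$ or $i\geq j$, all of which have $L_i\leq1$. The probability $1-e_\theta(h)$ of staying is therefore weakly smaller in the high state, so $r(h)\geq1$. Also $\lambda(h)\geq\lambda(b)$ on $U$. Lemma \ref{L2} gives $\lambda(b)L_j\geq\lambda(b)$, a contradiction.

\paragraph{Statement 1, sufficiency.} Let $L_j\geq1$. If $\delta<\delta_j$, use (\ref{const}). If $\delta\geq\delta_j$, let agents use the threshold $1$, with two exceptions:
\begin{itemize}
\item At $\zero$, an agent who draws $s_j$ uses the threshold $j$.
\item At $\one_j$, an agent whose draw is $i=0$ or $i>j$ uses the threshold $j$ with probability $\delta_j/\delta$, and the threshold $1$ otherwise.
\end{itemize}
The on-path histories are $\one_j$ and the multiples of $\one_1$. The only entry into $\{\one_j\}$ is from $\zero$ on $s_j$. The probability of staying is $\delta_j(1-P_{\theta,j})$, so $r(\one_j)=\rho_j(\delta_j)=L_j$. Lemma \ref{L2} gives $\lambda(\one_j)=\lambda(\zero)$.

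Since $h_1$ evolves as under the constant threshold $1$, we have $\lambda(h)=\rho_1^{-1}(L_1/\rho_1)^{h_1}$ on path. With the off-path beliefs above, the strategy is optimal everywhere. Condition $(*)$ holds vacuously if $j=2$. If $L_j=1$, then $\delta_j=0$ and the strategy is pure.

\paragraph{Statement 2.} Again let $j$ be the largest disclosed index. Take $b$ from Lemma \ref{L3} and put $h^*\equiv b+\one_j$. A transition $(g,i,h^*)$ in a threshold equilibrium has $(g+\one_i)[j]=h^*$, and $i\notin\{1,\dots,j-1\}$ by Lemma \ref{L3}. So either $(g,i)=(b,j)$, or $g=h^*$ and $i\in D\equiv\{0,j+1,\dots,l\}$. Let $T\subseteq D$ be the set of draws after which an agent at $h^*$ discloses $h^*$. Then
\[
\lambda(h^*)=\lambda(b)\,L_j\,\frac{1-\delta\sum_{i\in T}\ul p_i}{1-\delta\sum_{i\in T}\ol p_i}.
\]
If $\lambda(h^*)>\lambda(b)=V(b)$, an agent at $h^*$ never discloses any $h'\leq b$. Then $T$ contains every draw in $D$ that has positive probability, so $L_j>\rho_j$ and $\delta<\delta_j$. Otherwise $\lambda(h^*)=\lambda(b)$, which means that
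\[
L_j-1=\delta\sum_{i\in T}\ul p_i(L_j-L_i).
\]
Since $L_j\neq1$, this has at most one solution $\delta$ for each of the finitely many pairs $(j,T)$. \qed

\subsection{Proof of Proposition \ref{P2}}\label{A4}

Write histories as words, so that $\mathtt{112}$ stands for $2\cdot\one_1+\one_2$ and $\emptyset$ for $\zero$. For $\delta\geq\delta_3$, let on-path disclosures be as in the table. A dash means that the agent forwards his history, as he also does after any draw not listed. The one exception is at $\mathtt{123}$. There, after any draw other than $s_1$ or $s_2$, he forwards $\mathtt{123}$ with probability $\delta_3/\delta$ and discloses $\mathtt{12}$ otherwise.

\begin{center}
\begin{tabular}{l|lll|l}
history & $s_1$ & $s_2$ & $s_3$ & $\rho\lambda$ at $\delta=\delta_3$\\ \hline
$\emptyset$ & \texttt{1} & \texttt{2} & -- & $1$\\
\texttt{2} & \texttt{12} & -- & -- & $B\beta$\\ \hline
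\texttt{1} & \texttt{11} & \texttt{12} & -- & $A$\\
\texttt{12} & \texttt{112} & \texttt{122} & \texttt{123} & $ABz$\\
\texttt{123} & \texttt{1123} & \texttt{122} & see text & $ABz$\\
\texttt{122} & \texttt{1122} & -- & -- & $AB^2\beta z$\\ \hline
\texttt{11} & \texttt{111} & \texttt{112} & -- & $A^2$\\
\texttt{112} & \texttt{111} & \texttt{1122} & \texttt{1123} & $A^2Bz'$\\
\texttt{1123} & \texttt{111} & \texttt{1122} & -- & $A^2Bz''$\\
\texttt{1122} & \texttt{111} & -- & -- & in $(A^2B^2\beta,\ A^2B^2\beta^3)$\\ \hline
\texttt{111} & -- & -- & -- & above $A^3\rho$
\end{tabular}
\end{center}

The only entry into $\{\mathtt{123}\}$ is from $\mathtt{12}$ on $s_3$, and $r(\mathtt{123})=\rho_2(\delta_3)=L_3$. Hence $\lambda(\mathtt{123})=\lambda(\mathtt{12})$ for every $\delta\geq\delta_3$.

Now set $\delta=\delta_3$, so that $\rho=\rho_3=\rho_2=L_3$. Since $\rho_2$ is an average of $\rho_1$ and $L_2>\rho_2$, we have $1<\rho_1<\rho$. Put $A\equiv L_1/\rho$, $B\equiv L_2/\rho>1$ and $\beta\equiv\rho/\rho_1\in(1,\rho)$. The last column follows by applying Lemma \ref{L2} to each history in turn. Here $r=\rho_1$ at $\mathtt{2}$, $\mathtt{122}$ and $\mathtt{1122}$, $r=1$ at $\mathtt{111}$, and $r=\rho$ elsewhere. In particular:
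\begin{itemize}
\item The history $\mathtt{12}$ is entered from $\mathtt{1}$ and $\mathtt{2}$, so $z$ is a strict average of $1$ and $\beta$.
\item The history $\mathtt{112}$ is entered from $\mathtt{11}$ and $\mathtt{12}$, so $z'$ is a strict average of $1$ and $z$.
\item The history $\mathtt{1123}$ is entered from $\mathtt{112}$ and $\mathtt{123}$, so $z''$ is a strict average of $z'$ and $z$.
\item The value at $\mathtt{1122}$ is an average of $A^2B^2\beta z'$, $A^2B^2\beta z''$ and $A^2B^2\beta^2z$.
\end{itemize}
Thus $1<z'<z''<z<\beta$. The hypothesis gives $A>L_2^2>(B\beta)^2$. Beliefs therefore increase strictly down the table, apart from the tie between $\mathtt{12}$ and $\mathtt{123}$. The steady state of this finite chain is continuous in $\delta$, so the same ranking holds for $\delta$ slightly above $\delta_3$.

Each on-path disclosure is a highest-ranked word of the table among those the agent can form. Assign off-path beliefs as in Appendix \ref{A3}, and let agents at off-path histories also choose a highest-ranked available word. This is an equilibrium. The only pairs to which $(*)$ applies are $(\mathtt{122},\mathtt{123})$ and $(\mathtt{1122},\mathtt{1123})$, and both are correctly ordered, so it is monotone. Finally, $\lambda(\mathtt{1123})>\lambda(\mathtt{112})$. \qed

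\end{document}
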